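\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\crit}{crit}

\title{\Large Exact large deviations for the exclusion process\\ with inverse-square jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

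\begin{abstract}
We compute the time-dependent large deviations of the density in the symmetric exclusion process on $\Z$ whose jump rates decay as the inverse square of the distance. The initial density profile is arbitrary, and it can be quenched or annealed. For a dense class of observables, the scaled cumulant generating function is the value of an explicit function of one finite matrix at a uniquely determined critical point. This determines the full rate function, and the formula extends to any number of observation times. For rational annealed initial profiles, a formula of the same kind holds for all bounded observables. As examples, we solve a quenched problem at arbitrary filling in closed form, and we find the rate function of a spreading Lorentzian cloud. All results are proved from the microscopic dynamics, by a pole ansatz which turns the evolution of the generating function into a Burgers equation on the space of matrices.
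\end{abstract}

\section{Introduction}
\label{sec:intro}

The probability that a lattice gas has an atypical density profile at a macroscopic time is exponentially small, and macroscopic fluctuation theory (MFT) expresses the exponent as a variational problem over space-time histories \cite{KOV,MFT}. This problem can rarely be solved. For the nearest-neighbor symmetric exclusion process, Derrida and Gerschenfeld found the current statistics for an annealed step profile \cite{DG1} and for a quenched profile at half filling \cite{DG2}. The annealed result was later recovered from MFT by inverse scattering \cite{MMS}; see \cite{BSM} for a related model of heat transport. These solutions depend on special initial conditions. Even the quenched flat profile away from half filling is unsolved, as pointed out in recent work of McCulloch \cite{McCulloch}, who also asks which initial ensembles lead to soluble problems.

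Much less is known for superdiffusive systems. The basic interacting example is the exclusion process with long jumps, whose density obeys a fractional heat equation \cite{Jara}. Bernardin and Jim\'enez Oviedo proposed it as an effective model for the large deviations of anomalous heat conductors \cite{BJ}. A fractional MFT has since been formulated for Ginzburg-Landau dynamics \cite{BC}, justified rigorously when the potential is quadratic \cite{BGM}, and studied for independent and mean-field L\'evy particles \cite{BH}. To our knowledge, however, no time-dependent large deviation function has been computed for an exclusion process with long jumps away from equilibrium. (The long-range models solved in \cite{DKM,ZDS} have long-range forces but local motion.)

In this paper we solve this problem for jumps of Cauchy type. The model is the exclusion process $\eta_t\in\{0,1\}^{\Z}$ in which a particle at $j$ jumps to an empty site $k$ at rate $K(j-k)$, where
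\begin{equation}
\label{eq:K}
K(-n)=K(n)\geq 0,\qquad K(0)=0,\qquad \lim_{n\to\infty}n^2K(n)=\frac1\pi .
\end{equation}
The constant $1/\pi$ only fixes the unit of time. Space and time are both scaled by $N$, and the object to be computed is
\begin{equation}
\label{eq:Lambda}
\Lambda_T(\lambda)\coloneqq\lim_{N\to\infty}\frac1N\log\E\exp\Big(N\int_\R\lambda\,\rho^N_T\,\dd x\Big),\qquad \rho^N_T(x)\coloneqq\eta_{NT}(\lfloor Nx\rfloor).
\end{equation}
Suppose that $\ee^\lambda-1$ is rational and integrable. It can then be written as $\tr V(x-S_0)^{-1}$, with real square matrices $S_0$ and $V$ such that $V$ has rank at most one. We show that, for an annealed initial profile $\rho_0$, the whole problem reduces to the matrix equation
\begin{equation}
\label{eq:annealedeq}
S=S_0+\frac T\pi\int_\R\big(x-S+\rho_0(x)V\big)^{-1}\dd x .
\end{equation}
For a quenched profile, the equation is
\begin{equation}
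\label{eq:quenchedeq}
S=S_0+\frac T\pi\int_\R\Big[\big(1-\rho_0(x)\big)(x-S)^{-1}+\rho_0(x)(x-S+V)^{-1}\Big]\dd x ;
\end{equation}
both integrals are symmetric limits at infinity. Each equation has exactly one solution which is admissible in the sense of Section~\ref{subsec:notation}, and $\Lambda_T(\lambda)$ is an explicit function of this solution. No smallness of $\lambda$ or $T$ is needed.

The solvability has its origin in spin chains. For $K(n)=1/(\pi n^2)$, the generator is, up to sign, the Hamiltonian of the ferromagnetic Haldane-Shastry chain \cite{Haldane,Shastry}. In the spin variables used for nearest-neighbor exclusion in \cite{TKL}, the formal MFT Hamiltonian is
\begin{equation}
\label{eq:HWM}
\frac1{2\pi}\iint_{\R^2}\frac{\tr M(x)M(y)-1}{(x-y)^2}\,\dd x\,\dd y,\qquad M=\begin{pmatrix}1-\rho&(1-\rho)\ee^{\lambda}\\ \rho\,\ee^{-\lambda}&\rho\end{pmatrix}=M^2 .
\end{equation}
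This is a complexification of the energy of the half-wave maps equation \cite{ZS,LS}. That equation has a Lax pair \cite{GL1}, rational solutions whose poles obey spin Calogero-Moser dynamics \cite{BKL}, and an explicit solution formula in terms of resolvents \cite{GL2}. Our ansatz is a one-sided version of the pole ansatz in \cite{BKL}: only $\ee^\lambda$ is taken to be rational, while $\rho$ remains arbitrary. The poles are the eigenvalues of a freely moving matrix, as in the projection method for Calogero-Moser systems \cite{KKS,OP}. Pole solutions of diffusive MFT equations were considered in \cite{Polychronakos}, and a scalar Burgers equation plays a similar role for the Dyson gas \cite{Matytsin}.

Our proofs do not use \eqref{eq:HWM} or the MFT variational problem. We show directly that \eqref{eq:Lambda} satisfies a Hamilton-Jacobi equation in finitely many variables, a strategy familiar from mean-field models \cite{Mourrat}. Shocks are excluded by the stability theory of Borcea, Br\"and\'en and Liggett \cite{BBL}. The remaining difficulty is to show that the poles never reach the real axis.

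The results are specific to the exponent in \eqref{eq:K}, and they do not answer the nearest-neighbor questions in \cite{McCulloch}. Moreover, a finite matrix suffices only if $\ee^\lambda$ or the annealed profile $\rho_0$ is rational. For other data, we obtain $\Lambda_T$ as a limit of finite matrix problems, with an explicit error bound.

\paragraph{Plan of the rest of the paper.}
Section~\ref{sec:summary} fixes notation and states the results. Section~\ref{sec:model} formulates a master formula from which they all follow, and it collects the properties of the ansatz. The master formula is proved in Sections~\ref{sec:burgers} and~\ref{sec:poles}. We deduce the large deviation results in Section~\ref{sec:LD}, work out examples in Section~\ref{sec:examples}, and end with open questions in Section~\ref{sec:discussion}. Four auxiliary facts are proved in Appendices~\ref{app:zeros}--\ref{app:rational}.

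\section{Notation and summary}
\label{sec:summary}

We introduce the objects appearing in our formulas (Section~\ref{subsec:notation}) and then state the results (Section~\ref{subsec:results}).

\subsection{Notation}
\label{subsec:notation}

Let $\cX\coloneqq\{\rho\in L^\infty(\R):0\leq\rho\leq1\}$, which is compact in the weak-$*$ topology. We call the initial condition \emph{quenched} with profile $\rho_0\in\cX$ if $\eta_0$ is deterministic for each $N$ and $\rho_0^N\to\rho_0$ in $\cX$. We call it \emph{annealed} with profile $\rho_0$ if the variables $\eta_0(j)$ are independent and $\E\rho_0^N(x)\to\rho_0(x)$ for almost every $x$. The relative entropy of two profiles is
\begin{equation}
\Ent(\rho|f)\coloneqq\int_\R\Big(\rho\log\frac\rho f+(1-\rho)\log\frac{1-\rho}{1-f}\Big)\dd x .
\end{equation}
The Fourier multiplier with symbol $|k|$ is denoted by $|D|$, so that
\begin{equation}
\label{eq:D}
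-|D|g(x)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{g(y)-g(x)}{(x-y)^2}\,\dd y .
\end{equation}

Throughout, $V$ is a fixed real $m\times m$ matrix of rank at most one with $\tr V=0$. For a real $m\times m$ matrix $S$ whose eigenvalues $s_1,\ldots,s_m$ are all non-real, we define
\begin{equation}
\label{eq:fS}
R_x\coloneqq(x-S)^{-1},\qquad f_S(x)\coloneqq\tr VR_x,\qquad W(S)\coloneqq\sum_{j=1}^m|\im s_j|,\qquad J(S)\coloneqq\ii(P_+-P_-),
\end{equation}
where $P_\pm$ are the Riesz projections of $S$ for the upper and lower half-planes. Note that $J(S)$ is real and $J(S)^2=-1$. We write $\partial_Y$ for the derivative with respect to $S$ in the direction $Y$. Gradients refer to the indefinite trace form: $\partial_Yg=\tr(Y\nabla g)$.

Let $\cR$ be the set of functions $\lambda=\log(1+f)$, where $f$ is a real rational function without real poles such that $f>-1$ on $\R$ and $f(x)=O(x^{-2})$ at infinity. Every such $f$ is of the form $f_{S_0}$. Indeed, write $f=(a_0+\cdots+a_{m-2}x^{m-2})/d(x)$ with $d$ monic of degree $m$ and without real zeros. The companion matrix $S_0$ of $d$ satisfies $(x-S_0)^{-1}e_m=(1,x,\ldots,x^{m-1})^{\mathsf T}/d(x)$, and we take $V=e_m(a_0,\ldots,a_{m-2},0)$.

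For an interval $\Gamma=[\gamma_-,\gamma_+]$ with $\gamma_-<\gamma_+$ and $0\in\Gamma$, we set
\begin{equation}
\begin{split}
\I&\coloneqq\{z\in\R:1+\gamma z>0\text{ for all }\gamma\in\Gamma\},\\
\Omega&\coloneqq\{S\in\R^{m\times m}:S\text{ has no real eigenvalue and }f_S(\R)\subset\I\}.
\end{split}
\end{equation}
The set $\Omega$ is open. We denote by $\D$ the open disc or half-plane which is symmetric about $\R$ and satisfies $\D\cap\R=\I$. For $\Gamma=[0,1]$, this is the half-plane $\re z>-1$.

For $S_0,S\in\Omega$ and $T>0$, we define the action
\begin{equation}
\label{eq:A}
\cA_T(S_0,S)\coloneqq\frac{\pi}{2T}\tr\big((S-S_0)^2\big)+\pi\big(W(S)-W(S_0)\big)-\frac{\pi mT}{2}.
\end{equation}
Given a smooth function $U$ on $\Omega$, we call a critical point $S$ of $U+\cA_T(S_0,\cdot)$ \emph{admissible} if the line segment from $S_0$ to $S$ lies in $\Omega$. When there is exactly one admissible critical point, we denote the value at this point by $\crit_S[U(S)+\cA_T(S_0,S)]$. Since the trace form is indefinite, this is in general a saddle value.

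\subsection{Summary of results}
\label{subsec:results}

The following statements hold for all rates satisfying \eqref{eq:K} and all $T>0$. Whenever $\crit$ appears, existence and uniqueness of the admissible critical point are part of the assertion.

\begin{itemize}
\item[(i)] \textbf{Arbitrary initial profiles.} {\em Let $\Gamma=[0,1]$, $S_0\in\Omega$ and $\lambda=\log(1+f_{S_0})$. For every $\rho_0\in\cX$, the limit \eqref{eq:Lambda} exists and
\begin{equation}
\label{eq:main}
\Lambda_T(\lambda)=\crit_S\big[U(S)+\cA_T(S_0,S)\big],\qquad
U(S)=\begin{dcases}\int_\R\rho_0\log(1+f_S)\,\dd x&\text{(quenched)},\\ \int_\R\log(1+\rho_0f_S)\,\dd x&\text{(annealed)}.\end{dcases}
\end{equation}
The critical point equations are \eqref{eq:quenchedeq} and \eqref{eq:annealedeq}, respectively.}

\item[(ii)] \textbf{Large deviation principle.} {\em For the same initial conditions, $\Lambda_T(\lambda)$ exists for all $\lambda\in L^1(\R)$, and
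\begin{equation}
\label{eq:Lip}
|\Lambda_T(\lambda)-\Lambda_T(\mu)|\leq\|\lambda-\mu\|_{L^1}.
\end{equation}
It is real analytic along every line in $L^1\cap L^\infty$. The density $\rho_T^N$ satisfies a large deviation principle in $\cX$ with speed $N$ and rate function
\begin{equation}
\label{eq:rate}
\cI_T(\rho)=\sup_{\lambda\in\cR}\Big(\int_\R\lambda\rho\,\dd x-\Lambda_T(\lambda)\Big),
\end{equation}
where $\Lambda_T(\lambda)$ is given by \eqref{eq:main}.} In particular, these observables have no dynamical phase transition.

\item[(iii)] \textbf{Arbitrary observables.} {\em Let $S_0$ have no real eigenvalue, let $0\leq f_{S_0}\leq1$, and take the annealed initial condition with $\E\eta_0(j)=f_{S_0}(j/N)$. For $\lambda\in L^\infty(\R)$, choose any $\Gamma\subset(-1,\infty)$ containing the values of $\ee^\lambda-1$. Then
\begin{equation}
\label{eq:dual}
\Lambda_T(\lambda)=\crit_S\Big[\int_\R\log\big(1+(\ee^\lambda-1)f_S\big)\dd x+\cA_T(S_0,S)\Big].
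\end{equation}
The admissible critical point $S$ does not depend on $\Gamma$, it satisfies $0\leq f_S\leq 1$, and
\begin{equation}
\label{eq:rateformula}
\cI_T(\rho_\lambda)=\Ent(\rho_\lambda|f_S)-\cA_T(S_0,S),\qquad\rho_\lambda\coloneqq\frac{\ee^\lambda f_S}{1+(\ee^\lambda-1)f_S}.
\end{equation}}
Thus the rate function is an entropy relative to an auxiliary profile, plus a term depending only on the auxiliary parameters. This resembles the stationary formula of Derrida, Lebowitz and Speer \cite{DLS}.

\item[(iv)] \textbf{Several times.} For $0<t_1<\cdots<t_n$, define $\Lambda_{t_1,\ldots,t_n}(\lambda_1,\ldots,\lambda_n)$ as in \eqref{eq:Lambda}, with the exponent $N\sum_i\int\lambda_i\rho^N_{t_i}\dd x$. {\em For the initial conditions in (i), this limit exists for all $\lambda_i\in\cR$. If $n\geq2$, $\Gamma=[0,1]$ and $\lambda_n=\log(1+f_{S_0})$, it equals
\begin{equation}
\label{eq:multi}
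\crit_S\Big[\Lambda_{t_1,\ldots,t_{n-1}}\big(\lambda_1,\ldots,\lambda_{n-2},\lambda_{n-1}+\log(1+f_S)\big)+\cA_{t_n-t_{n-1}}(S_0,S)\Big].
\end{equation}}

\item[(v)] \textbf{Explicit cases.} For $m=2$ the matrix problem has three parameters. This gives the closed formula \eqref{eq:flat} for a quenched flat profile at any filling, and the rate function \eqref{eq:cloudeq}--\eqref{eq:cloudrate} of a Lorentzian cloud; see Section~\ref{sec:examples}.
\end{itemize}

\section{Formulation and properties of the model}
\label{sec:model}

We state the master formula (Section~\ref{subsec:master}) and record the facts on which its proof is based (Section~\ref{subsec:properties}).

\subsection{Stirring and the master formula}
\label{subsec:master}

We use the stirring construction \cite[Chapter~VIII]{Liggett}. Each pair $\{j,k\}$ carries an independent Poisson clock of rate $K(j-k)$, and the contents of the two sites are exchanged when it rings. Let $\sigma_t(j)$ be the initial position of the content found at $j$ at time $t$. Then $\sigma_t$ is a random bijection of $\Z$, and $\eta_t=\eta_0\circ\sigma_t$. Reversing the clocks shows that $\sigma_t^{-1}$ has the same law as $\sigma_t$.

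To treat (i), (iii) and (iv) together, we stir real numbers. For each $N$, let $\gamma^N$ be a random element of $\Gamma^\Z$, independent of the clocks. For complex $z\in\ell^1(\Z)$ and $S\in\Omega$, define
\begin{equation}
\label{eq:ZN}
Z_N(z,t)\coloneqq\E\prod_{j\in\Z}\big(1+z_j\gamma^N(\sigma_{Nt}j)\big),\qquad u_N(S,t)\coloneqq\frac1N\log Z_N\big((f_S(j/N))_{j\in\Z},t\big).
\end{equation}
We make two assumptions about time zero:
\begin{itemize}
\item[(H1)] $Z_N(z,0)\neq0$ for all $N$ and all $z\in\ell^1(\Z)$ with entries in $\D$.
\item[(H2)] $U(S)\coloneqq\lim_{N\to\infty}u_N(S,0)$ exists for all $S\in\Omega$.
\end{itemize}
If the entries of $\gamma^N$ are independent, then (H1) holds, since $Z_N(z,0)=\prod_j(1+z_j\E\gamma^N(j))$ and no factor has a zero in $\D$.

\paragraph{Master formula.} {\em Assume (H1) and (H2). Then $U$ is smooth and, for all $S_0\in\Omega$ and $T>0$,
\begin{equation}
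\label{eq:master}
\lim_{N\to\infty}u_N(S_0,T)=\crit_S\big[U(S)+\cA_T(S_0,S)\big].
\end{equation}
The admissible critical point $S$ is nondegenerate, and every $S'$ on the segment from $S_0$ to $S$ satisfies
\begin{equation}
\label{eq:maxprinciple}
\inf f_{S_0}\leq f_{S'}\leq\sup f_{S_0}.
\end{equation}}

\subsection{Properties of the ansatz}
\label{subsec:properties}

\paragraph{Identities.} Differentiating the resolvent gives
\begin{equation}
\label{eq:gradf}
\nabla f_S(x)=R_xVR_x .
\end{equation}
Since $V$ has rank at most one, $\tr(VAVB)=\tr(VA)\tr(VB)$ for all $A,B$. Together with $R_x-R_y=(y-x)R_xR_y$, this yields
\begin{equation}
\label{eq:Q}
Q_S(x,y)\coloneqq\Big(\frac{f_S(x)-f_S(y)}{x-y}\Big)^2=\tr\big(\nabla f_S(x)\nabla f_S(y)\big).
\end{equation}
This identity is the reason why the inverse-square kernel is special. The same kernel arises from perturbations of a matrix in the eigenvector moment flows of random matrix theory \cite{BY,Benigni}.

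The functions $f_\pm=\tr(VP_\pm R_x)$ have their poles in the upper and lower half-plane, respectively, so that $|D|f_\pm=\pm\ii f_\pm'$. Hence $-|D|f_S=-\partial_x\tr(VJR_x)$, that is,
\begin{equation}
\label{eq:drift}
-|D|f_S(x)=\tr\big(J(S)\nabla f_S(x)\big).
\end{equation}

If $P$ is the Riesz projection of a separated part of the spectrum of $S$, then $\partial_YP$ is off-diagonal with respect to $P$, while $S$ is block diagonal. Therefore
\begin{equation}
\label{eq:HF}
\partial_Y\tr(PS)=\tr(PY).
\end{equation}
Since $W=-\tr(JS)$, we obtain $\nabla W=-J$. The critical point equation in \eqref{eq:master} is thus
\begin{equation}
\label{eq:criteq}
S=S_0+T\Big(J(S)-\frac1\pi\nabla U(S)\Big).
\end{equation}

\paragraph{Absence of zeros.} {\em If (H1) holds, then $Z_N(z,t)\neq0$ for all $t\geq0$ and all $z\in\ell^1(\Z)$ with entries in $\D$.} This is a version of the theorem in \cite{BBL} that symmetric exclusion preserves stability. We give a short proof in Appendix~\ref{app:zeros}.

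\paragraph{Derivative bounds.} {\em If (H1) holds, then $u_N$ and each of its $S$-derivatives are bounded on compact subsets of $\Omega$, uniformly in $N$ and $t\geq0$.}

To see this, fix a point of $\Omega$ and let $S$ range over a small complex ball around it. Then $\|R_x\|\leq C/(1+|x|)$. Since $\tr V=0$, we have $xf_S(x)=\tr(VSR_x)$, and so
\begin{equation}
\label{eq:decay}
|f_S(x)|\leq\frac{C}{1+x^2}.
\end{equation}
By Cauchy's estimates, the $S$-derivatives of $f_S$ obey the same bound on a smaller ball. If the ball is small enough, then $f_S(\R)\subset\D$. By the absence of zeros, $u_N(\cdot,t)$ extends holomorphically to the ball. By \eqref{eq:decay}, its real part is bounded above and its value at the center is bounded, uniformly in $N$ and $t$. The claim follows from the Borel-Carath\'eodory inequality on complex lines through the center, and from Cauchy's estimates.

\section{Matrix Burgers equation}
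\label{sec:burgers}

In this section and the next, we assume (H1) and (H2).

\subsection{Result}

{\em Every subsequence of $(u_N)$ has a further subsequence which converges locally uniformly on $\Omega\times[0,\infty)$, together with all $S$-derivatives. The limit $u$ and its $S$-derivatives are $C^1$ in $t$, and
\begin{equation}
\label{eq:HJ}
\partial_tu=\tr(J\nabla u)-\frac1{2\pi}\tr\big((\nabla u)^2\big),\qquad u(\cdot,0)=U .
\end{equation}
The matrix field $\Pi\coloneqq J-\frac1\pi\nabla u$ satisfies the Burgers equation
\begin{equation}
\label{eq:Burgers}
\partial_t\Pi=\partial_\Pi\Pi .
\end{equation}
Moreover, for each $(S,t)$ there is a measurable function $r$ on $\R$ such that
\begin{equation}
\label{eq:r}
\nabla u(S,t)=\int_\R r(x)\nabla f_S(x)\,\dd x,\qquad\frac{\gamma_-}{1+\gamma_-f_S}\leq r\leq\frac{\gamma_+}{1+\gamma_+f_S}.
\end{equation}}

\subsection{Derivation of result}

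\paragraph{Tilted expectation.} For $S\in\Omega$, write $z_j=f_S(j/N)$ and $\gamma_j=\gamma^N(\sigma_{Nt}j)$, and put
\begin{equation}
F\coloneqq\prod_j(1+z_j\gamma_j)>0,\qquad\chi_j\coloneqq\frac{\gamma_j}{1+z_j\gamma_j},\qquad X\coloneqq\frac1N\nabla\log F=\frac1N\sum_j\chi_j\nabla f_S(j/N).
\end{equation}
By \eqref{eq:decay}, the quantities $\chi_j$, $X$ and $\partial_YX$ are bounded by deterministic constants, uniformly in $N$ and locally uniformly in $S$. With $\langle\,\cdot\,\rangle\coloneqq\E(F\,\cdot\,)/\E F$, we have
\begin{equation}
\nabla u_N=\langle X\rangle,\qquad\partial_Y^2u_N=N\big(\langle(\tr YX)^2\rangle-\langle\tr YX\rangle^2\big)+\langle\tr Y\partial_YX\rangle .
\end{equation}
The derivative bounds therefore imply that each entry of $X$ has variance $O(1/N)$. In particular,
\begin{equation}
\label{eq:concentration}
\langle\tr(X^2)\rangle=\tr\big((\nabla u_N)^2\big)+O(1/N).
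\end{equation}

\paragraph{Time derivative.} Let $F^{jk}$ be obtained from $F$ by exchanging $\gamma_j$ and $\gamma_k$. Then
\begin{equation}
\frac{F^{jk}}{F}-1=\frac{(z_k-z_j)(\gamma_j-\gamma_k)}{(1+z_j\gamma_j)(1+z_k\gamma_k)}=(z_k-z_j)(\chi_j-\chi_k)-(z_k-z_j)^2\chi_j\chi_k .
\end{equation}
Since $z$ and $K$ are summable, the forward equation for finite products extends to $F$ by dominated convergence. It gives
\begin{equation}
\label{eq:exact}
\partial_tu_N=\Big\langle\frac1N\sum_j\chi_j\,(\Delta_Nf_S)(j/N)-\frac1{2N^2}\sum_{j,k}(j-k)^2K(j-k)\,Q_S(j/N,k/N)\,\chi_j\chi_k\Big\rangle,
\end{equation}
where $\Delta_Nf(x)\coloneqq N\sum_nK(n)(f(x+n/N)-f(x))$.

By Appendix~\ref{app:limit}, we can replace $\Delta_N$ by $-|D|$ and $(j-k)^2K(j-k)$ by $1/\pi$ in \eqref{eq:exact}. The error is bounded locally uniformly in $S$, and it tends to zero for each fixed $S$; both statements are uniform in $t$. By \eqref{eq:drift} and \eqref{eq:Q}, the expression inside the brackets then becomes $\tr(JX)-\frac1{2\pi}\tr(X^2)$. Using \eqref{eq:concentration}, we find
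\begin{equation}
\label{eq:approxHJ}
\partial_tu_N=\tr(J\nabla u_N)-\frac1{2\pi}\tr\big((\nabla u_N)^2\big)+o(1).
\end{equation}

\paragraph{Passage to the limit.} The functions $u_N$ are locally bounded and locally Lipschitz in $(S,t)$, uniformly in $N$. The Arzel\`a-Ascoli theorem gives a convergent subsequence, and the $S$-derivatives converge by interpolation with the derivative bounds. Integrating \eqref{eq:approxHJ} in time and passing to the limit, we obtain \eqref{eq:HJ} and the asserted regularity.

Since $J^2=-1$, equation \eqref{eq:HJ} can be written as
\begin{equation}
\label{eq:HJ2}
\partial_tw=-\frac\pi2\big(\tr(\Pi^2)+m\big),\qquad w\coloneqq u+\pi W,\qquad\Pi=-\frac1\pi\nabla w .
\end{equation}
Applying $\partial_Y$ and using the symmetry of second derivatives, we get $\tr(Y\partial_t\Pi)=\tr(\Pi\,\partial_Y\Pi)=\tr(Y\partial_\Pi\Pi)$ for all $Y$. This is \eqref{eq:Burgers}.

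Finally, let $r$ be a weak-$*$ limit point of the functions $x\mapsto\langle\chi_{\lfloor Nx\rfloor}\rangle$ along the subsequence. Then \eqref{eq:r} follows from $\nabla u_N=\langle X\rangle$, since $\gamma/(1+z\gamma)$ is increasing in $\gamma\in\Gamma$ for $z\in\I$.

\section{Pole dynamics}
\label{sec:poles}

Fix a limit $u$ as in Section~\ref{sec:burgers}, together with $S_0\in\Omega$ and $T>0$. We show that the characteristic starting at $S_0$ stays in $\Omega$ (Section~\ref{subsec:characteristics}), and we then deduce the master formula (Section~\ref{subsec:masterproof}).

\subsection{Characteristics}
\label{subsec:characteristics}

\paragraph{Straight lines.} Let $S_s$ solve $\frac{\dd}{\dd s}S_s=\Pi(S_s,T-s)$ in $\Omega$, starting from $S_0$, on a maximal interval $[0,s_*)$ with $s_*\leq T$. By \eqref{eq:Burgers}, the right-hand side is constant in $s$. Hence
\begin{equation}
\label{eq:line}
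S_s=S_0+s\,\Pi(S_0,T),
\end{equation}
and $S_*\coloneqq\lim_{s\uparrow s_*}S_s$ exists. We claim that $S_*\in\Omega$. This implies that $s_*=T$ and that the solution extends to $[0,T]$.

\paragraph{Comparison with the Poisson semigroup.} Write $f_s\coloneqq f_{S_s}$, and let $r_s$ be as in \eqref{eq:r} at the point $(S_s,T-s)$. By \eqref{eq:Q} and \eqref{eq:drift},
\begin{equation}
\label{eq:fs}
(\partial_s+|D|)f_s(x)=-\frac1\pi\int_\R r_s(y)\,Q_{S_s}(x,y)\,\dd y .
\end{equation}
The M\"obius maps $\phi_\pm(z)\coloneqq z/(1+\gamma_\pm z)$ are increasing on $\I$, and
\begin{equation}
\phi_\pm(z')-\phi_\pm(z)=\phi_\pm'(z)\Big(z'-z-\frac{\gamma_\pm}{1+\gamma_\pm z'}(z'-z)^2\Big).
\end{equation}
Combining this with \eqref{eq:D} and \eqref{eq:fs}, we obtain
\begin{equation}
(\partial_s+|D|)\phi_\pm(f_s)(x)=\frac{\phi_\pm'(f_s(x))}{\pi}\int_\R\Big(\frac{\gamma_\pm}{1+\gamma_\pm f_s(y)}-r_s(y)\Big)Q_{S_s}(x,y)\,\dd y .
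\end{equation}
By \eqref{eq:r}, this is nonnegative for $\phi_+$ and nonpositive for $\phi_-$. The left-hand side is smooth and decays in $x$, and the Poisson kernel is positive. Duhamel's formula therefore gives, for $0\leq s'<s<s_*$,
\begin{equation}
\label{eq:comparison}
\phi_+(f_s)\geq\ee^{-(s-s')|D|}\phi_+(f_{s'}),\qquad\phi_-(f_s)\leq\ee^{-(s-s')|D|}\phi_-(f_{s'}).
\end{equation}

This has two consequences. First, taking $s'=0$,
\begin{equation}
\label{eq:range}
\inf f_0\leq f_s\leq\sup f_0 .
\end{equation}
Thus the values of $f_s$ stay in a compact subset of $\I$, and the functions $r_s$ are uniformly bounded. In particular, the claim follows once we know that $S_*$ has no real eigenvalue. Second, {\em $f_s$ converges locally uniformly on $\R$ as $s\uparrow s_*$}; this is derived from \eqref{eq:comparison} in Appendix~\ref{app:continuity}.

\paragraph{The poles do not reach the real axis.} Suppose that $S_*$ has a real eigenvalue. For $s<s_*$ close to $s_*$, let $P_s$ be the Riesz projection of $S_s$ for those eigenvalues in the upper half-plane which approach $\R$. Since $S_s$ is real and has no real eigenvalue, $P_s$ has constant rank $k\geq1$. We decompose
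\begin{equation}
f_s=2\re h_s+g_s,\qquad h_s(x)\coloneqq\tr\big(VP_s(x-S_s)^{-1}\big).
\end{equation}
The function $g_s$ comes from the eigenvalues which stay away from $\R$, so it converges uniformly on $\R$ to the corresponding part $g_*$ of $f_{S_*}$.

Outside any neighborhood of the real eigenvalues of $S_*$, the functions $2\re h_s$ converge uniformly to $f_{S_*}-g_*$. This rational function vanishes at infinity and can only have real poles. It is bounded by \eqref{eq:range}, and so it is zero. Since $f_s$ also converges locally uniformly on all of $\R$, we conclude that
\begin{equation}
\label{eq:reh}
\|\re h_s\|_{L^\infty}\to0\qquad(s\uparrow s_*).
\end{equation}
By Appendix~\ref{app:rational}, this implies $\|\im h_s'\|_{L^1}\to0$.

Now consider the sum of the imaginary parts of these $k$ eigenvalues, $y(s)\coloneqq\im\tr(P_sS_s)$. It is positive and tends to zero. We have $\tr(P_sJ)=\ii k$ and, by \eqref{eq:gradf}, $\tr(P_s\nabla f_{S_s})=-h_s'$. Hence \eqref{eq:HF} and \eqref{eq:r} give
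\begin{equation}
\frac{\dd y}{\dd s}=\im\tr(P_s\Pi)=k+\frac1\pi\int_\R r_s\,\im h_s'\,\dd x\longrightarrow k>0 .
\end{equation}
Thus $y$ is increasing near $s_*$, which is a contradiction. This proves the claim.

\subsection{Derivation of the master formula}
\label{subsec:masterproof}

\paragraph{Existence.} Let $S\coloneqq S_T$. The segment \eqref{eq:line} lies in $\Omega$, and $\Pi(S_0,T)=\Pi(S,0)=J(S)-\frac1\pi\nabla U(S)$. Hence $S$ is an admissible solution of \eqref{eq:criteq}, and \eqref{eq:range} gives \eqref{eq:maxprinciple}.

\paragraph{Uniqueness.} Let $\hat S$ be any admissible critical point, and let $\hat\Pi\coloneqq\Pi(\hat S,0)=(\hat S-S_0)/T$. Then $Y(t)\coloneqq\Pi(\hat S-t\hat\Pi,t)-\hat\Pi$ is defined for $0\leq t\leq T$. By \eqref{eq:Burgers},
\begin{equation}
\frac{\dd Y}{\dd t}=(\partial_Y\Pi)(\hat S-t\hat\Pi,t),\qquad Y(0)=0 .
\end{equation}
This is a linear homogeneous equation for $Y$, so $Y=0$. At $t=T$ we get $\hat\Pi=\Pi(S_0,T)$, and therefore $\hat S=S$.

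\paragraph{Nondegeneracy.} The map $S\mapsto S-T\Pi(S,0)$ has the smooth right inverse $S_0\mapsto S_0+T\Pi(S_0,T)$ on $\Omega$. Its derivative at the admissible critical point is therefore invertible. Up to the factor $\pi/T$, this derivative is the Hessian of $U+\cA_T(S_0,\cdot)$.

\paragraph{Critical value.} By \eqref{eq:HJ2},
\begin{equation}
\frac{\dd}{\dd s}w(S_s,T-s)=-\pi\tr(\Pi^2)+\frac\pi2\big(\tr(\Pi^2)+m\big)=\frac\pi2\big(m-\tr(\Pi^2)\big),
\end{equation}
with $\Pi=(S-S_0)/T$. Integrating from $0$ to $T$ gives $u(S_0,T)=U(S)+\cA_T(S_0,S)$. By uniqueness, the right-hand side is determined by $U$ and does not depend on the subsequence. Hence the whole sequence $u_N(S_0,T)$ converges, and the master formula is proved.

\section{Large deviations}
\label{sec:LD}

We now derive statements (i)--(iv) of Section~\ref{subsec:results}.

\paragraph{Arbitrary initial profiles.} Take $\Gamma=[0,1]$ and $\gamma^N=\eta_0$. For $\lambda=\log(1+f_S)$, the product in \eqref{eq:ZN} is $\exp\sum_j\lambda(j/N)\eta_{Nt}(j)$. Its exponent differs from the one in \eqref{eq:Lambda} by at most $\|\lambda'\|_{L^1}$. Assumption (H1) holds by independence, and (H2) holds with $U$ as in \eqref{eq:main}, by \eqref{eq:decay}. Thus \eqref{eq:main} follows from \eqref{eq:master}. To bring \eqref{eq:criteq} into the form \eqref{eq:annealedeq} or \eqref{eq:quenchedeq}, we use
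\begin{equation}
J(S)=\frac1\pi\lim_{L\to\infty}\int_{-L}^LR_x\,\dd x,\qquad R_x-\frac{\gamma R_xVR_x}{1+\gamma f_S(x)}=(x-S+\gamma V)^{-1}.
\end{equation}

\paragraph{Large deviation principle.} The bound \eqref{eq:Lip} holds already at finite $N$, since $0\leq\rho_T^N\leq1$. The set $\cR$ is dense in $L^1(\R)$. Indeed, if $\lambda$ is continuous with compact support, then $(1+x^2)(\ee^\lambda-1)$ is a uniform limit of bounded real rational functions by the Stone-Weierstrass theorem; dividing these by $1+x^2$ gives the required approximations of $\ee^\lambda-1$. Hence the limit \eqref{eq:Lambda} exists on all of $L^1$.

Let $\lambda,\mu\in L^1\cap L^\infty$, and denote their averages over $[j/N,(j+1)/N]$ by $\lambda_j,\mu_j$. The expectation in \eqref{eq:Lambda} for $\lambda+\eps\mu$ is $Z_N(z,T)$ with $z_j=\ee^{\lambda_j+\eps\mu_j}-1$. For complex $\eps$ with $|\eps|\,\|\mu\|_{L^\infty}<\pi/2$, these numbers lie in $\D$. Thus $\frac1N\log Z_N$ is holomorphic in $\eps$. Its real part is at most $\|\lambda\|_{L^1}+|\eps|\,\|\mu\|_{L^1}$, and its value at $\eps=0$ is bounded. By the Borel-Carath\'eodory inequality and Vitali's theorem, $\Lambda_T(\lambda+\eps\mu)$ is analytic near $\eps=0$.

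We now use the following form of the G\"artner-Ellis theorem \cite[Corollary~4.6.14]{DZ}: {\em if a family of Borel probability measures on a locally convex Hausdorff space is exponentially tight, and its limiting scaled cumulant generating function exists and is finite and Gateaux differentiable on the dual space, then the family satisfies a large deviation principle whose rate function is the Legendre transform.} We apply it to $L^\infty$ with the weak topology defined by $L^1\cap L^\infty$. This agrees with the weak-$*$ topology on $\cX$, and exponential tightness holds because $\cX$ is compact. By \eqref{eq:Lip}, the supremum in the Legendre transform can be restricted to $\cR$. This proves (ii).

\paragraph{Arbitrary observables.} In the setting of (iii), we first average over $\eta_0$ at fixed $\sigma=\sigma_{NT}$:
\begin{equation}
\E\exp\sum_j\lambda_j\eta_0(\sigma j)=\E\prod_k\Big(1+f_{S_0}(k/N)\big(\ee^{\lambda_{\sigma^{-1}k}}-1\big)\Big).
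\end{equation}
Since $\sigma^{-1}$ and $\sigma$ have the same law, this is \eqref{eq:ZN} with the deterministic sequence $\gamma^N(j)=\ee^{\lambda_j}-1$. We have $[0,1]\subset\I$, and so $S_0\in\Omega$. By the Lebesgue differentiation theorem, (H2) holds with
\begin{equation}
U_\lambda(S)=\int_\R\log\big(1+(\ee^\lambda-1)f_S\big)\dd x .
\end{equation}
This proves \eqref{eq:dual}. By \eqref{eq:maxprinciple}, we have $0\leq f_{S'}\leq1$ along the whole segment, so the same critical point is admissible for every allowed $\Gamma$.

The critical point is nondegenerate, and admissibility is an open condition. By the implicit function theorem, the admissible critical point for $\lambda+\eps\mu$, with $\mu\in L^\infty$, therefore depends smoothly on small $\eps$. It follows that
\begin{equation}
\frac{\dd}{\dd\eps}\Lambda_T(\lambda+\eps\mu)\Big|_{\eps=0}=\frac{\partial}{\partial\eps}U_{\lambda+\eps\mu}(S)\Big|_{\eps=0}=\int_\R\mu\rho_\lambda\,\dd x .
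\end{equation}
Since $\Lambda_T$ is convex, this gives $\cI_T(\rho_\lambda)\leq\int\lambda\rho_\lambda\,\dd x-\Lambda_T(\lambda)$. For the reverse inequality, we test with $\lambda^L=\lambda\mathbf 1_{[-L,L]}\in L^1\cap L^\infty$. As $L\to\infty$, $U_{\lambda^L}\to U_\lambda$ in $C^2_{\mathrm{loc}}(\Omega)$. Nondegeneracy then gives convergence of the admissible critical points, and hence $\Lambda_T(\lambda^L)\to\Lambda_T(\lambda)$. Thus equality holds. Finally, $\int\lambda\rho_\lambda\,\dd x-U_\lambda(S)=\Ent(\rho_\lambda|f_S)$ by the definition of $\rho_\lambda$, which proves \eqref{eq:rateformula}.

\paragraph{Several times.} We argue by induction on $n$. As before, the integrals can be replaced by the sums $\sum_j\lambda_i(j/N)\eta_{Nt_i}(j)$. Let $\gamma^N$ have the law of $\eta_{Nt_{n-1}}$ under the measure tilted by the first $n-1$ exponentials.

Up to normalization, a tilt at time $t_i$ acts on the generating function by the substitution $1+z_j\mapsto\ee^{\lambda_i(j/N)}(1+z_j)$, which preserves $\D=\{\re z>-1\}$. Stirring between the tilts preserves the absence of zeros. Hence (H1) holds. Since $\cR$ is closed under addition, the induction hypothesis gives (H2), with
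\begin{equation}
U(S)=\Lambda_{t_1,\ldots,t_{n-1}}\big(\lambda_1,\ldots,\lambda_{n-1}+\log(1+f_S)\big)-\Lambda_{t_1,\ldots,t_{n-1}}(\lambda_1,\ldots,\lambda_{n-1}).
\end{equation}
The Markov property and \eqref{eq:master} with $T=t_n-t_{n-1}$ now give \eqref{eq:multi}.

\section{Explicit solutions: examples and properties}
\label{sec:examples}

We specialize to $m=2$ (Section~\ref{subsec:two}) and treat a quenched flat profile (Section~\ref{subsec:flat}) and a Lorentzian cloud (Section~\ref{subsec:cloud}). We then return to general $m$ to count the particles in an interval (Section~\ref{subsec:interval}).

\subsection{One pair of poles}
\label{subsec:two}

For $p,q>0$ and $\xi\in\R$, let
\begin{equation}
\label{eq:Lorentz}
V=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad S=\begin{pmatrix}\xi&-p\\q&\xi\end{pmatrix},\qquad f_S(x)=\frac{q}{(x-\xi)^2+pq}.
\end{equation}
This is a Lorentzian with center $\xi$, height $1/p$ and width $\sqrt{pq}$. Let $S_0\in\Omega$ be of the same form, with parameters $\xi_0,p_0,q_0$. Then
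\begin{equation}
\label{eq:A2}
\cA_T(S_0,S)=\frac\pi T\big((\xi-\xi_0)^2-(p-p_0)(q-q_0)\big)+2\pi\big(\sqrt{pq}-\sqrt{p_0q_0}\big)-\pi T .
\end{equation}

Exchanging the two diagonal entries is a trace-preserving anti-automorphism of the $2\times2$ matrices which fixes $V$ and $S_0$. It leaves $f_S$ and $\cA_T(S_0,S)$ invariant. By uniqueness, the admissible critical point in \eqref{eq:main} or \eqref{eq:dual} has equal diagonal entries. By the same symmetry, a critical point with respect to $(\xi,p,q)$ is a critical point with respect to all of $S$. Among the matrices with equal diagonal entries, the component of $\Omega$ containing $S_0$ is the convex set $\{p>-\gamma_-,\ q>0\}$. We conclude: {\em there is exactly one critical point $(\xi,p,q)$ in this set, and it is the admissible one.} We will also use
\begin{equation}
\label{eq:logint}
\int_\R\log(1+\gamma f_S)\,\dd x=2\pi\big(\sqrt{(p+\gamma)q}-\sqrt{pq}\big).
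\end{equation}

\subsection{Quenched flat profile at arbitrary filling}
\label{subsec:flat}

{\em Let the initial condition be quenched with constant density $\rho\in[0,1]$, and let $\ee^{\lambda(x)}=1+q_0/(x^2+p_0q_0)$ with $p_0,q_0>0$. Then
\begin{equation}
\label{eq:flat}
\Lambda_T(\lambda)=\pi\min_{\theta>0}\bigg[q_0\theta+\frac{p_0+\rho-\rho(1-\rho)\big(\sqrt{p_0+T\theta+1}-\sqrt{p_0+T\theta}\,\big)^2}{\theta}\bigg]-2\pi\sqrt{p_0q_0}.
\end{equation}}

To derive this, note that $U$ does not depend on $\xi$, so that $\xi=0$. Write $p=p_0+T\theta$ and $c=(1-\rho)\sqrt p+\rho\sqrt{p+1}$. By \eqref{eq:A2} and \eqref{eq:logint},
\begin{equation}
U+\cA_T=2\pi c\sqrt q-\pi\theta(q-q_0)-2\pi\sqrt{p_0q_0}-\pi T .
\end{equation}
The equation for $q$ forces $\theta>0$ and $\sqrt q=c/\theta$. Inserting this and $c^2=p+\rho-\rho(1-\rho)(\sqrt{p+1}-\sqrt p)^2$ gives the function of $\theta$ in \eqref{eq:flat}. It tends to $+\infty$ at both ends of $(0,\infty)$, so its unique critical point is its minimum.

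As $T\to\infty$, \eqref{eq:flat} tends to the equilibrium value $\int\log(1+\rho(\ee^\lambda-1))\dd x$. The term proportional to $\rho(1-\rho)$ carries the memory of the quenched initial state.

\subsection{Spreading of a Lorentzian cloud}
\label{subsec:cloud}

Take the annealed initial condition in (iii), with $f_{S_0}$ as in \eqref{eq:Lorentz} and $p_0>1$.

\paragraph{Particles on a half-line.} For $\lambda=\kappa\mathbf 1_{[0,\infty)}$, the integral in \eqref{eq:dual} is elementary. With $\alpha=\sqrt{pq}$ and $\beta=\sqrt{(p+\ee^\kappa-1)q}$, we obtain: {\em the scaled cumulant generating function of the number of particles on the sites $j\geq0$ is the value of
\begin{equation}
\pi(\beta-\alpha)+\xi\log\frac{\xi^2+\beta^2}{\xi^2+\alpha^2}+2\beta\arctan\frac\xi\beta-2\alpha\arctan\frac\xi\alpha+\cA_T(S_0,S)
\end{equation}
at its unique critical point in $\{p>1,\ q>0\}$.}

\paragraph{Rate function.} {\em Let $\rho\in\cX$ be such that $(1+x^2)\rho/(1-\rho)$ lies between two positive constants. With $d(x)\coloneqq(x-\xi)^2+(p-1)q$, the equations
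\begin{equation}
\label{eq:cloudeq}
\begin{gathered}
\xi=\xi_0-\frac T\pi\int_\R\frac{(x-\xi)\rho}{d}\,\dd x,\qquad q=q_0+\frac T\pi\int_\R\frac{q(1-\rho)}{d}\,\dd x,\\
p=p_0+\frac T\pi\int_\R\Big(\frac{(p-1)(1-\rho)}{d}+\frac\rho q\Big)\dd x
\end{gathered}
\end{equation}
have a solution with $p>1$ and $q>0$. For any such solution,
\begin{equation}
\label{eq:cloudrate}
\cI_T(\rho)=\Ent(\rho|f_S)-\cA_T(S_0,S),
\end{equation}
with $f_S$ and $\cA_T$ given by \eqref{eq:Lorentz} and \eqref{eq:A2}.}

For existence, put $b=p-1$ and $b_0=p_0-1$, and consider the box
\begin{equation}
b_0\leq b\leq B,\qquad q_0\leq q\leq B,\qquad|\xi-\xi_0|\leq\frac{T\|\rho\|_{L^1}}{2\pi\sqrt{b_0q_0}} .
\end{equation}
We have $|x-\xi|/d\leq1/(2\sqrt{bq})$ and $\int\dd x/d=\pi/\sqrt{bq}$. Hence the first equation in \eqref{eq:cloudeq} respects the bound on $\xi$, and the integrals in the other two are nonnegative and $O(\sqrt B)$. For large $B$, the right-hand sides map the box continuously into itself, and Brouwer's theorem gives a solution.

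Since $f_S/(1-f_S)=q/d$, equation \eqref{eq:logint} shows that, up to terms independent of $S$,
\begin{equation}
\cA_T-\Ent(\rho|f_S)=\int_\R\rho\log\frac qd\,\dd x+2\pi\sqrt{bq}+\frac\pi T\big((\xi-\xi_0)^2-(b-b_0)(q-q_0)\big).
\end{equation}
The critical point equations of this function are \eqref{eq:cloudeq}. Given a solution $S$, define $\ee^\lambda=\rho(1-f_S)/((1-\rho)f_S)$. Then $\lambda$ is bounded and, at this $S$,
\begin{equation}
\nabla U_\lambda=\int_\R\Big(\frac\rho{f_S}-\frac{1-\rho}{1-f_S}\Big)\nabla f_S\,\dd x=-\nabla\Ent(\rho|f_S).
\end{equation}
By Section~\ref{subsec:two}, $S$ is therefore the admissible critical point for $\lambda$. Thus $\rho=\rho_\lambda$, and \eqref{eq:cloudrate} follows from \eqref{eq:rateformula}.

\subsection{Particles in an interval}
\label{subsec:interval}

For a step profile, infinitely many particles cross the origin in any time interval, because $\sum_{n>0}nK(n)=\infty$. A natural substitute for the current is the number of particles in a bounded interval, which corresponds to $\lambda=\kappa\mathbf 1_{[-1,1]}$. For even $m\geq2$, let
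\begin{equation}
\lambda^{(m)}(x)\coloneqq\log\Big(1+\frac{\ee^\kappa-1}{1+x^m}\Big)\in\cR .
\end{equation}
Then $\Lambda_T(\lambda^{(m)})$ is given by \eqref{eq:main}, with $S_0$ the companion matrix of $1+x^m$. The function $s\mapsto\log(1+(\ee^\kappa-1)s)$ has Lipschitz constant $\ee^{|\kappa|}-1$ on $[0,1]$. Hence \eqref{eq:Lip} gives
\begin{equation}
\big|\Lambda_T(\kappa\mathbf 1_{[-1,1]})-\Lambda_T(\lambda^{(m)})\big|\leq\frac{4(\ee^{|\kappa|}-1)}{m-1},
\end{equation}
uniformly in $T$ and in the quenched or annealed initial profile.

\section{Discussion and future directions}
\label{sec:discussion}

We have shown that the finite-time large deviations of the exclusion process with inverse-square jumps are governed by free motion on a space of matrices. The initial ensemble enters only through the function $U$. Thus, for this model, every initial law satisfying (H1) and (H2) leads to a soluble problem, and no special symmetry of the initial state is needed.

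Several questions remain. We do not know whether the limit $m\to\infty$ in Section~\ref{subsec:interval} has a closed form for a step profile, comparable to the formula in \cite{DG1}. On a ring, the kernel becomes $1/\sin^2$, and we expect the straight lines \eqref{eq:line} to be replaced by geodesics on a matrix group. It would also be interesting to treat the inclusion process with the same rates, for which the algebra is similar but our argument for the absence of zeros does not apply. Finally, our ansatz is not preserved by the reservoirs used in \cite{BJ}, so the stationary state of that model requires another idea.

\appendix

\section{Absence of zeros}
\label{app:zeros}

We prove the statement in Section~\ref{subsec:properties}, following the reduction to partial symmetrization in \cite{BBL}.

\paragraph{Two variables.} Let $h(z,z')$ be affine in each variable and have no zero in $\D^2$. We claim that $\theta h(z,z')+(1-\theta)h(z',z)$ has no zero in $\D^2$ for $0\leq\theta\leq1$.

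Given $z,z'\in\D$, choose a M\"obius map $\psi(\zeta)=(a\zeta+b)/(c\zeta+d)$ of the unit disc onto $\D$ which sends $0$ to the hyperbolic midpoint of $z$ and $z'$. Then $z=\psi(\zeta_0)$ and $z'=\psi(-\zeta_0)$ for some $|\zeta_0|<1$. The function $(d^2-c^2\zeta^2)\,h(\psi(\zeta),\psi(-\zeta))$ is a polynomial of degree at most two without zeros in the unit disc. It is therefore a multiple of $(1-c_1\zeta)(1-c_2\zeta)$ with $|c_1|,|c_2|\leq1$. Hence
\begin{equation}
\frac{h(z,z')}{h(z',z)}=\frac{1-c_1\zeta_0}{1+c_1\zeta_0}\cdot\frac{1-c_2\zeta_0}{1+c_2\zeta_0}.
\end{equation}
Both factors have positive real part, so the product is not a negative number. This proves the claim.

\paragraph{Stirring.} Keep only the clocks of pairs in $[-n,n]$. The generating polynomial in $(z_j)_{|j|\leq n}$ then evolves by $\exp\big(Nt\sum_{j<k}K(j-k)(\tau_{jk}-1)\big)$, where $\tau_{jk}$ exchanges two variables. Each operator $\ee^{s(\tau_{jk}-1)}$ with $s\geq0$ is a convex combination of $1$ and $\tau_{jk}$, so it preserves the absence of zeros in $\D^{2n+1}$. By the Lie product formula and Hurwitz's theorem, so does the full evolution. Here and below, the limit function is not identically zero because it equals $1$ at $z=0$.

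Fix a finite set of sites. With probability tending to one as $n\to\infty$, the stirring paths ending in this set stay inside $[-n,n]$. The generating polynomials of these sites therefore converge, and Hurwitz's theorem gives the statement for finitely supported $z$.

If $z\in\ell^1$ has entries in $\D$, then these entries and $0$ form a compact subset of the convex set $\D$. Thus $\zeta z$ has entries in $\D$ for all $\zeta$ in a complex neighborhood of $[0,1]$. We truncate $z$ and apply Hurwitz's theorem in the variable $\zeta$.

\section{Continuum limit of the generator}
\label{app:limit}

We justify the two replacements in \eqref{eq:exact}. Recall that the $\chi_j$ are bounded.

Let $f=f_S$ and $G_h(x)\coloneqq(f(x+h)+f(x-h)-2f(x))/h^2$. With $n_h\coloneqq\lceil Nh\rceil$, we have
\begin{equation}
\Delta_Nf=\int_0^\infty n_h^2K(n_h)\,G_{n_h/N}\,\dd h,\qquad-|D|f=\frac1\pi\int_0^\infty G_h\,\dd h .
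\end{equation}
The map $h\mapsto G_h$ is continuous into $W^{1,1}(\R)$ for $h>0$, with norm at most $C\min(1,h^{-2})$. By \eqref{eq:K} and dominated convergence, $\Delta_Nf\to-|D|f$ in $W^{1,1}$. This justifies the first replacement, since $\frac1N\sum_j|g(j/N)|\leq\|g\|_{W^{1,1}}$.

By \eqref{eq:gradf} and \eqref{eq:Q}, $0\leq Q_S(x,y)\leq C(1+x^2)^{-1}(1+y^2)^{-1}$. Given $\eps>0$, choose $n_0$ such that $|n^2K(n)-1/\pi|\leq\eps$ for $|n|>n_0$. Then
\begin{equation}
\frac1{N^2}\sum_{j,k}\Big|(j-k)^2K(j-k)-\frac1\pi\Big|\,Q_S(j/N,k/N)\leq C\Big(\eps+\frac{n_0+1}{N}\Big),
\end{equation}
which justifies the second replacement. All constants are locally uniform in $S$.

\section{Continuity up to the final time}
\label{app:continuity}

We show that \eqref{eq:comparison} and \eqref{eq:range} imply locally uniform convergence of $f_s$ as $s\uparrow s_*$. The argument is an elementary case of the decay of oscillation used for nonlocal equations, for instance in \cite{Silvestre}.

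On the interval in \eqref{eq:range}, we have $0<\ell\leq\phi_\pm'\leq L$ for some constants $\ell$ and $L$. Fix $x_0\in\R$. For $\delta>0$, let $a(\delta)$ and $b(\delta)$ be the infimum and supremum of $f_s(x)$ over
\begin{equation}
B_\delta\coloneqq\{(x,s):|x-x_0|\leq\delta,\ \max(0,s_*-\delta)\leq s<s_*\},
\end{equation}
and let $\omega\coloneqq b-a$. Take $0<\theta\leq1/2$, $\delta<s_*$, $s'=s_*-2\theta\delta$ and $(x,s)\in B_{\theta\delta}$. Then $\tau=s-s'$ lies in $[\theta\delta,2\theta\delta]$, and the Poisson kernel satisfies
\begin{equation}
\frac{\tau}{\pi(\tau^2+(x-y)^2)}\ \begin{dcases}\geq\frac1{8\pi\theta\delta}&(|y-x_0|\leq\theta\delta),\\ \leq\frac{8\theta\delta}{\pi(y-x_0)^2}&(|y-x_0|>\delta).\end{dcases}
\end{equation}
Let $\bar f$ be the mean of $f_{s'}$ over $|y-x_0|\leq\theta\delta$. The difference $f_{s'}(y)-b(\delta)$ is nonpositive for $|y-x_0|\leq\delta$, and it is at most $\omega(|y-x_0|)$ otherwise. The second inequality in \eqref{eq:comparison} therefore gives
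\begin{equation}
L\big(f_s(x)-b(\delta)\big)\leq\phi_-(f_s(x))-\phi_-(b(\delta))\leq-\frac{\ell}{4\pi}\big(b(\delta)-\bar f\big)+\frac{16L\theta\delta}{\pi}\int_\delta^\infty\frac{\omega(y)}{y^2}\,\dd y .
\end{equation}
The first inequality in \eqref{eq:comparison} gives the same bound for $L(a(\delta)-f_s(x))$, with $\bar f-a(\delta)$ in place of $b(\delta)-\bar f$. Taking suprema over $B_{\theta\delta}$ and adding, we find
\begin{equation}
\omega(\theta\delta)\leq\Big(1-\frac{\ell}{4\pi L}\Big)\omega(\delta)+\frac{32\theta}{\pi}\int_1^\infty\frac{\omega(\delta y)}{y^2}\,\dd y .
\end{equation}
Since $\omega$ is bounded and monotone, we can let $\delta\downarrow0$ and obtain $\omega(0^+)\leq(1-\ell/(4\pi L)+32\theta/\pi)\,\omega(0^+)$. For small $\theta$, this forces $\omega(0^+)=0$. As $x_0$ was arbitrary, $f_s(x)$ extends continuously to $\R\times[0,s_*]$, which proves the assertion.

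\section{An inequality for rational functions}
\label{app:rational}

{\em If $h$ is a rational function of degree at most $m$ which vanishes at infinity and has all its poles in the open upper half-plane, then
\begin{equation}
\label{eq:ratineq}
\|\im h'\|_{L^1(\R)}\leq16m^2\|\re h\|_{L^\infty(\R)} .
\end{equation}}
The main step is the bound of a rational function by its Hankel singular values \cite{Glover}, whose proof we include.

Write $h(x)=\int_0^\infty\ee^{-\ii kx}\varphi(k)\,\dd k$, where $\varphi$ is a decaying exponential polynomial. The operator $H$ on $L^2(0,\infty)$ with kernel $\varphi(k+k')$ has rank at most $m$, and $\tr H=h(0)/2$. For $a,b\in L^2(0,\infty)$, let $\check a(x)=\int_0^\infty\ee^{\ii kx}a(k)\,\dd k$, and similarly for $b$. Then
\begin{equation}
\int_0^\infty b\,Ha\,\dd k=\frac1{2\pi}\int_\R h\,\check a\,\check b\,\dd x=\frac1{2\pi}\int_\R(h+\bar h)\,\check a\,\check b\,\dd x,
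\end{equation}
because $\bar h\check a\check b$ belongs to the Hardy space $H^1$ of the upper half-plane. Hence $\|H\|\leq2\|\re h\|_{L^\infty}$, and so $|h(0)|\leq4m\|\re h\|_{L^\infty}$. By translation, the same bound holds for $\|h\|_{L^\infty}$.

On $\R$, the function $\im h$ is rational of degree at most $2m$, so it takes each nonzero value at most $2m$ times. Its total variation is therefore at most $4m\|h\|_{L^\infty}$, and \eqref{eq:ratineq} follows.

\end{document}
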